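\documentclass[a4paper, 12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{parskip}
\usepackage{fullpage}
\usepackage{hyperref}
\hypersetup{hidelinks}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\homeo}{\mathrm{Homeo}}
\newcommand{\diff}{\mathrm{Diff}}
\newcommand{\zar}{\mathfrak{Z}}
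\newcommand{\mar}{\mathfrak{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ol}{\overline}

\title{Markov's Problem for Groups of Homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A subset of a group is unconditionally closed if it is closed in every Hausdorff group topology. Markov proved that in a countable group every such subset is algebraic, i.e.\ defined by equations, and asked whether countability is needed. The classical counterexamples are groups built by transfinite induction.

We show that the homeomorphism group of the Cantor space is a counterexample, settling a case left open by Elliott. It has an explicit proper subset which is unconditionally closed and Zariski dense. The same is true of Neretin's locally compact group.

We also show that the homeomorphism and diffeomorphism groups of every manifold of dimension at least two are counterexamples. For the Cantor space and for connected manifolds of dimension at least two, we prove that the Markov topology is irreducible.
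\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}
In this article, we compare two topologies that are carried by every group, in the case of the classical groups of homeomorphisms. Both go back to Markov's study of the group topologies that an abstract group can support \cite{markov}.

The solution set of an equation in one variable with coefficients in a group $G$ is closed in every Hausdorff group topology on $G$. So is any intersection of finite unions of solution sets. Such intersections are called \textit{algebraic}, and they are the closed sets of the \textit{Zariski topology} $\zar_G$ \cite{bryant, ds}. A subset of $G$ that is closed in every Hausdorff group topology, for whatever reason, is called \textit{unconditionally closed}. These are the closed sets of the \textit{Markov topology} $\mar_G$. Markov's problem asks whether $\zar_G = \mar_G$, that is, whether equations are the only mechanism that can force a set to be closed.

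Markov proved that $\zar_G = \mar_G$ for all countable groups \cite{markov}. Equality also holds for abelian groups \cite{ds, sipalg}, and for the infinite symmetric groups, where both topologies are the topology of pointwise convergence \cite{bgp}. It does not hold in general: Hesse gave a counterexample in his dissertation \cite{hesse}, and Sipacheva \cite{sipch} showed that a group constructed by Shelah under the continuum hypothesis \cite{shelah} is another. What remains is to decide the problem for the groups that occur in practice.

For homeomorphism groups the answer was known in dimension one. There the Zariski and Markov topologies are both equal to the compact-open topology \cite{gg, mp, cg, elliott}. The Cantor space behaves differently. Elliott \cite{elliott} showed that the Zariski topology is not Hausdorff on Thompson's group $V$, nor on the full homeomorphism group of the Cantor space. Since $V$ is countable, the same is true of its Markov topology. The full homeomorphism group is neither countable nor abelian, and the corresponding problem for this group is raised in \cite[Section 6]{elliott}.

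\subsection{Main results}
We realise the Cantor space as the group $\ZZ_2$ of $2$-adic integers. A \textit{piecewise translation} is a homeomorphism $g$ of $\ZZ_2$ for which $x \mapsto g(x) - x$ is locally constant.

\begin{theoremA}\label{thm:A}
Let $G \leq \homeo(\ZZ_2)$ be a group containing all piecewise translations, for instance $G = \homeo(\ZZ_2)$. Then $\zar_G \neq \mar_G$. More precisely, $G$ has
\begin{enumerate}
\item[(1)] a proper subset that is unconditionally closed and Zariski dense, and
\item[(2)] a countable subset that is unconditionally closed and not algebraic.
\end{enumerate}
\end{theoremA}

The set in (1) is easy to describe. For each $k \geq 1$, choose a family $\cI_k$ of disjoint balls in $\ZZ_2$ whose union is dense and has Haar measure at most $2^{-k}$. The set is then
\[
S = \{ g \in G \ | \ \text{for some $k$, the support of $g$ meets at most $k$ members of $\cI_k$}\}.
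\]

Theorem \ref{thm:A} applies to Neretin's group of almost automorphisms of the rooted binary tree, whose boundary is $\ZZ_2$. Markov's problem therefore has a negative answer even for a group which is simple \cite{kap}, locally compact and compactly generated \cite{cdm}.

The same construction works on manifolds, with the circle in place of $\ZZ_2$. Our manifolds are non-empty, Hausdorff, second countable and without boundary. If $M$ is smooth, $\diff_c(M)_0$ denotes the group of $C^\infty$-diffeomorphisms that are joined to the identity by a compactly supported smooth isotopy. We write $\diff_c(M,\omega)_0$ when the isotopy is required to preserve a volume form $\omega$.

\begin{theoremA}\label{thm:B}
Let $M$ be a manifold of dimension $n \geq 2$. We have that $\zar_G \neq \mar_G$ in each of the following cases:
\begin{enumerate}
\item[(1)] $G = \homeo(M)$,
\item[(2)] $M$ is smooth and $\diff_c(M)_0 \leq G \leq \homeo(M)$,
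\item[(3)] $M$ is smooth with a volume form $\omega$, $n \geq 3$, and $\diff_c(M,\omega)_0 \leq G \leq \homeo(M)$,
\item[(4)] $G$ is the homeomorphism group of the Hilbert cube.
\end{enumerate}
\end{theoremA}

Thus, for a connected manifold $M$, every unconditionally closed subset of $\homeo(M)$ is algebraic if and only if $\dim M \leq 1$ (Corollary \ref{cor:dichotomy}).

Since the Markov topology of these groups is strictly finer than the Zariski topology, it could conceivably be Hausdorff. Our last result rules this out. Recall that a topology is \textit{irreducible} if any two non-empty open sets intersect.

\begin{theoremA}\label{thm:C}
Suppose that $G$ is as in Theorem \ref{thm:A}, or as in cases (1)--(3) of Theorem \ref{thm:B} with $M$ connected. Then $\mar_G$ is irreducible. In particular, it is neither Hausdorff nor a group topology.
\end{theoremA}

The hypothesis $n \geq 3$ in case (3) of Theorem \ref{thm:B} is needed for our method. We use maps of small support that preserve each leaf of a codimension one foliation, and on a surface these cannot preserve area.

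\begin{question}
Is $\zar_G = \mar_G$ when $G$ is the group of area-preserving diffeomorphisms of the $2$-sphere?
\end{question}

\subsection{Other results on group topologies}
The groups of Hesse and Shelah admit no non-discrete Hausdorff group topology, although their Zariski topologies are not discrete. Every subset of such a group is unconditionally closed, so the complement of the identity is a counterexample. Our groups have many non-discrete Hausdorff group topologies, and we must show that $S$ is closed in all of them without knowing what they are.

The usual way to control an unknown topology on a homeomorphism group is to express conditions on supports by commutators. This is how Kallman proved the uniqueness of Polish group topologies \cite{kallman}, and it underlies the results in dimension one cited above. Sets obtained in this way are algebraic. We use this technique to see that $S$ is a countable union of algebraic sets, but a different argument is needed for the union itself.

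Chang and Gartside showed that the homeomorphism group of the Cantor space has no coarsest Hausdorff group topology \cite{cg}. This says that its Markov topology is not a group topology, which Theorem \ref{thm:C} strengthens. Theorem \ref{thm:C} also recovers the fact that the Zariski topology of this group is not Hausdorff \cite{elliott}.

\subsection{Measure vs.\ category}
The union $O_k$ of the family $\cI_k$ is large in the sense of category and small in the sense of measure. Each half of Theorem \ref{thm:A}(1) uses one of these properties.

Finitely many inequations can be witnessed at finitely many points, and these can be moved into the dense open set $O_k$. Elements of $S$ imitate any given homeomorphism at such points, so $S$ is Zariski dense.

A group topology, on the other hand, has to be compatible with conjugation by all of the translations of $\ZZ_2$ at once. Suppose that elements of $S$ with larger and larger $k$ accumulated at a non-trivial element. Then suitable commutators built from their translates would be close to two fixed non-commuting elements. Homeomorphisms that do not commute have intersecting supports, and since $O_k$ has small measure, this can only happen for a null set of translations.

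\subsection{Plan of the article}
Section \ref{sec:prelims} collects facts about supports and the Zariski topology, and proves the measure estimate that we need. In Section \ref{sec:closed} we construct the set $S$ in a setting that covers both the Cantor space and manifolds, and prove that it is unconditionally closed (Theorem \ref{thm:closed}). We deduce Theorem \ref{thm:A} in Section \ref{sec:cantor} and Theorem \ref{thm:B} in Section \ref{sec:manifolds}. Theorem \ref{thm:C} is proved in Section \ref{sec:irreducible}.

\section{Preliminaries}\label{sec:prelims}
Throughout, $X$ is a non-empty Hausdorff space and $G$ is a subgroup of $\homeo(X)$, with identity element $e$. Our convention for commutators is $[g,h] := ghg^{-1}h^{-1}$.

\subsection{Supports}
The \textit{support} of $g \in G$ is the open set
\[ \supp(g) := \{x \in X \ | \ g(x) \neq x\}. \]
We do not take its closure. For an open set $W \subseteq X$, let $G_W := \{g \in G \ | \ \supp(g) \subseteq W\}$. The group $G$ is \textit{micro-supported} if $G_W \neq \{e\}$ for all non-empty open sets $W$. We say that $g$ \textit{displaces} $W$ if $g(W) \cap W = \emptyset$. As $X$ is Hausdorff, each point of $\supp(g)$ has an open neighbourhood displaced by $g$.

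The next two lemmas are standard; see e.g.\ \cite{epstein} for the double commutator in (4).

\begin{lemma}\label{lem:supp}
For all $g, g', h \in G$ we have the following:
\begin{enumerate}
\item[(1)] If $\supp(g) \cap \supp(h) = \emptyset$, then $g$ and $h$ commute.
\item[(2)] $\supp([g,h]) \subseteq \supp(g) \cup h(\supp(g))$.
\item[(3)] If $g$ and $g'$ agree on $\supp(h)$, then $[g,h] = [g',h]$.
\item[(4)] If $g$ displaces an open set $W$ and $a, b \in G_W$, then $[[g,a^{-1}],b] = [a,b]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) is clear, and (2) follows from writing $[g,h] = g \cdot hg^{-1}h^{-1}$. In (3), the element $g^{-1}g'$ commutes with $h$ by (1), so $ghg^{-1} = g'hg'^{-1}$. In (4), the element $ga^{-1}g^{-1}$ fixes $W$ pointwise, so $[g,a^{-1}] = ga^{-1}g^{-1} \cdot a$ agrees with $a$ on $W$. Now apply (3).
\end{proof}

\begin{lemma}\label{lem:micro}
Suppose that $G$ is micro-supported.
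\begin{enumerate}
\item[(1)] For each open set $W$, the set $\{g \in G \ | \ \supp(g) \cap W = \emptyset\}$ is the centraliser $C_G(G_W)$.
\item[(2)] For each non-empty open set $W$, the group $G_W$ is non-abelian.
\item[(3)] $G$ has no non-trivial abelian normal subgroup.
\end{enumerate}
\end{lemma}
\begin{proof}
One inclusion in (1) is Lemma \ref{lem:supp}(1). Conversely, if $g$ moves a point of $W$, then it displaces a non-empty open set $W' \subseteq W$. For $e \neq a \in G_{W'}$, the elements $a$ and $gag^{-1}$ have disjoint non-empty supports, so $g$ does not commute with $a$. This proves (1). It also shows that the non-trivial group $G_W$ has trivial centre, which gives (2).

Let $N$ be a non-trivial normal subgroup of $G$. Some element of $N$ displaces a non-empty open set $W$, so $[G_W,G_W] \subseteq N$ by Lemma \ref{lem:supp}(4). Using (2), choose $e \neq v \in [G_W,G_W]$, a non-empty open set $W' \subseteq W$ displaced by $v$, and $e \neq v' \in [G_{W'},G_{W'}]$. Then $v, v' \in N$ do not commute.
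\end{proof}

\begin{lemma}\label{lem:four}
Let $\Lambda$ be a non-trivial group with no non-trivial abelian normal subgroup. Then there exist $\alpha, \beta, \gamma, \gamma' \in \Lambda$ such that $[[\alpha,\beta],\gamma]$ and $[[\alpha,\beta],\gamma']$ do not commute.
\end{lemma}
\begin{proof}
Since $\Lambda$ is non-abelian, we may choose $\alpha, \beta$ with $\nu := [\alpha,\beta] \neq e$. The subgroup generated by $\{[\nu,\gamma] \ | \ \gamma \in \Lambda\}$ is normal, due to the identity
\[ \delta [\nu,\gamma] \delta^{-1} = [\nu,\delta]^{-1}[\nu,\delta\gamma]. \]
It is non-trivial because $\Lambda$ has trivial centre. Hence it is non-abelian, and two of its generators do not commute.
\end{proof}

\subsection{The Zariski topology}
A \textit{word map} is a map $w: G \to G$ of the form
\[ w(g) = c_n g^{\epsilon_n} c_{n-1} \cdots c_1 g^{\epsilon_1} c_0, \quad c_j \in G, \ \epsilon_j \in \{\pm 1\}, \]
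and we call $n$ its length. The Zariski topology $\zar_G$ is generated by the sets $\{g \in G \ | \ w(g) \neq e\}$, and its closed sets are the algebraic sets. In particular, centralisers are algebraic. Word maps are continuous in every group topology, so algebraic sets are unconditionally closed.

We will recognise points of a Zariski closure using the following lemma.

\begin{lemma}\label{lem:zariski}
Let $R \subseteq G$ and $g \in G$. Suppose that for each $\ell \geq 1$ there is a dense open set $X_\ell \subseteq X$ with the following property: whenever $Z \subseteq X_\ell$ and $|Z| \leq \ell$, some element of $R$ agrees with $g$ on $Z$. Then $g$ lies in the Zariski closure of $R$.
\end{lemma}
\begin{proof}
Consider first a single word map $w$ as above. For $1 \leq j \leq n$, put
\[ s_j := c_{j-1} g^{\epsilon_{j-1}} \cdots c_1 g^{\epsilon_1} c_0, \qquad
p_j := \begin{cases} s_j & \text{if } \epsilon_j = 1, \\ g^{-1}s_j & \text{if } \epsilon_j = -1. \end{cases} \]
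Let $y \in X$, and suppose that $h \in G$ agrees with $g$ at $p_1(y), \dots, p_n(y)$. Then $h^{\epsilon_j}(s_j(y)) = g^{\epsilon_j}(s_j(y))$ for all $j$. Evaluating the word from right to left gives $w(h)(y) = w(g)(y)$.

Now let $w_1, \dots, w_m$ be word maps with $w_i(g) \neq e$ for all $i$. We must find $h \in R$ with $w_i(h) \neq e$ for all $i$. Let $\ell \geq 1$ be at least the sum of their lengths, and let $p_{ij}$ be the elements attached to $w_i$ above. The non-empty open set $\supp(w_i(g))$ meets the dense open set $\bigcap_j p_{ij}^{-1}(X_\ell)$, say at $y_i$. The points $p_{ij}(y_i)$ form a subset of $X_\ell$ of size at most $\ell$. If $h \in R$ agrees with $g$ on this subset, then
\[ w_i(h)(y_i) = w_i(g)(y_i) \neq y_i \]
for all $i$, as required.
\end{proof}

\subsection{Cells}\label{subsec:cells}
Let $K$ be either the circle $\TT := \RR/\ZZ$ or the group $\ZZ_2$. Denote by $\lambda$ its Haar probability measure, and by $\lambda^*$ the corresponding outer measure.

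A \textit{cell} in $\TT$ is an open arc of length strictly between $0$ and $1$. A \textit{cell} in $\ZZ_2$ is a coset of a subgroup $2^n\ZZ_2$. In both cases $\lambda(\ol{I}) = \lambda(I)$ for every cell $I$. We give each cell a base point $z(I) \in \ol{I}$, namely the initial endpoint of an arc, and an arbitrary point of a coset. For all cells $I, J$ and all $s, t \in K$,
\[ (\ol{I} + s) \cap (\ol{J} + t) \neq \emptyset \ \implies \ z(I) + s \in \ol{J} + t \ \text{ or } \ z(J) + t \in \ol{I} + s. \tag{$*$} \]
For cosets, this holds because two intersecting cosets are nested. For arcs, travel backwards from a common point until one of the two initial endpoints is reached.

\begin{notation}\label{not:cells}
For each $k \geq 1$, fix a countable family $\cI_k$ of pairwise disjoint cells whose union $O_k$ is dense in $K$ and satisfies $\lambda(O_k) \leq 2^{-k}$. For a finite subfamily $\cB \subseteq \cI_k$, write $[\cB] := \bigcup_{I \in \cB} \ol{I}$.
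\end{notation}

To obtain such a family, enumerate a base of non-empty open sets $U_1, U_2, \dots$ of $K$. At step $j$, if $U_j$ misses all of the cells chosen so far, choose a cell inside $U_j$ of measure at most $2^{-k-j}$.

The next lemma is the source of all of our unconditionally closed sets. Its proof counts endpoints in the same way as Alon's argument for piercing unions of intervals \cite{alon}.

\begin{lemma}\label{lem:measure}
Let $k \geq 1$, let $E \subseteq K$ be finite, and let $P \subseteq K$ be any subset. Suppose that each $t \in P$ is assigned a family $\cB_t \subseteq \cI_k$ of at most $k$ cells, such that
\[ ([\cB_t] + E + t) \cap ([\cB_{t'}] + E + t') \neq \emptyset \ \text{ for all } t, t' \in P. \]
Then $\lambda^*(P) \leq 2k|E|^2 \, 2^{-k}$.
\end{lemma}
\begin{proof}
We first reduce to a measurable situation. Enumerate the subfamilies of $\cI_k$ of size at most $k$ as $\cB^1, \cB^2, \dots$, and let $P^i := \{t \in P \ | \ \cB_t = \cB^i\}$. The condition
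\[ ([\cB^i] + E + t) \cap ([\cB^j] + E + t') \neq \emptyset \]
says that $t' - t$ lies in the compact set $[\cB^i] + E - [\cB^j] - E$. It therefore holds for all $t \in \ol{P^i}$ and $t' \in \ol{P^j}$. So we may replace $P$ by the larger set $\bigcup_i \ol{P^i}$, redefining $\cB_t$ to be $\cB^i$ for the least $i$ with $t \in \ol{P^i}$. Now $P$ and the sets $\{t \in P \ | \ \cB_t = \cB^i\}$ are Borel.

Define
\[ O := \bigcup_{I \in \cI_k} (\ol{I} + E) \quad \text{and} \quad Z_t := \{z(I) \ | \ I \in \cB_t\} + E + t, \ \ t \in P, \]
so that $\lambda(O) \leq |E| \, 2^{-k}$ and $|Z_t| \leq k|E|$. Consider the Borel set
\[ \Delta := \{(t,t') \in P \times P \ | \ Z_t \cap (O + t') \neq \emptyset\}. \]
By $(*)$, for all $t, t' \in P$ at least one of $(t,t')$ and $(t',t)$ lies in $\Delta$. For fixed $t$, the section $\{t' \ | \ (t,t') \in \Delta\}$ is contained in $Z_t - O$, which has measure at most $k|E|^2 \, 2^{-k}$. Fubini's theorem yields
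\[ \lambda(P)^2 \leq 2 \, (\lambda \times \lambda)(\Delta) \leq 2 \, \lambda(P) \cdot k|E|^2 \, 2^{-k}, \]
and the lemma follows.
\end{proof}

\section{An unconditionally closed set}\label{sec:closed}
In this section we isolate the structure that the Cantor space and manifolds have in common, and use it to build an unconditionally closed set. We keep the notation of Subsection \ref{subsec:cells}, and assume that $G$ is micro-supported.

\subsection{Rotation charts}
Let $\Omega \subseteq X$ be a non-empty regular open set (i.e.\ the interior of its closure), and let $\pi: \Omega \to K$ be a continuous open map. We call $h \in G$ \textit{tame} if $h(\Omega) = \Omega$ and the set
\[ E_h := \{0\} \cup \{\pi(h(x)) - \pi(x) \ | \ x \in \Omega\} \]
is finite. Note that the inverse of a tame element is tame.

\begin{definition}\label{def:chart}
A \textit{rotation chart} for $G$ consists of $\Omega$ and $\pi$ as above, and a family $(r_t)_{t \in K}$ of elements of $G$, satisfying the following conditions.
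\begin{enumerate}
\item[(R1)] $r_t(\Omega) = \Omega$, and $\pi(r_t(x)) = \pi(x) + t$ for all $t \in K$ and $x \in \Omega$.
\item[(R2)] For each non-empty open set $W \subseteq \Omega$, there are tame elements $a, b, c, c' \in G_W$ and an open neighbourhood $K_0$ of $0$ in $K$ such that, putting $v := [a,b]$,
\begin{itemize}
\item $r_t v r_t^{-1}$ agrees with $v$ on $\supp(c) \cup \supp(c')$ for all $t \in K_0$, and
\item $[v,c]$ and $[v,c']$ do not commute.
\end{itemize}
\end{enumerate}
\end{definition}

We do not ask for $t \mapsto r_t$ to be a group morphism, or to be continuous in any sense. Fix a rotation chart for the rest of the section.

\begin{definition}\label{def:S}
The \textit{shadow} of $g \in G_\Omega$ is the open set $\sh(g) := \pi(\supp(g)) \subseteq K$. Define
\[ S_k := \{g \in G_\Omega \ | \ \sh(g) \text{ meets at most $k$ members of } \cI_k\} \quad \text{and} \quad S := \bigcup_{k \geq 1} S_k. \]
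\end{definition}

\begin{lemma}\label{lem:shadow}
Let $g \in G_\Omega$.
\begin{enumerate}
\item[(1)] If $h$ is tame, then $[g,h] \in G_\Omega$ and $\sh([g,h]) \subseteq \sh(g) + E_h$.
\item[(2)] If $t \in K$, then $r_t g r_t^{-1} \in G_\Omega$ and $\sh(r_t g r_t^{-1}) = \sh(g) + t$.
\item[(3)] If $g \in S_k$, then $\sh(g) \subseteq [\cB]$ for some family $\cB \subseteq \cI_k$ of at most $k$ cells. In particular, $\lambda(\sh(g)) \leq 2^{-k}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) follows from Lemma \ref{lem:supp}(2), and (2) follows from (R1). For (3), let $\cB$ consist of the members of $\cI_k$ that meet $\sh(g)$. The open set $\sh(g) \setminus [\cB]$ misses the dense set $O_k$, so it is empty.
\end{proof}

\begin{lemma}\label{lem:Skalgebraic}
The sets $G_\Omega$ and $S_k$, $k \geq 1$, are algebraic.
\end{lemma}
\begin{proof}
Supports are open and $\Omega$ is regular open, so $g \in G_\Omega$ if and only if $\supp(g)$ misses $X \setminus \ol{\Omega}$. Thus, $G_\Omega$ is a centraliser by Lemma \ref{lem:micro}(1). By the same lemma,
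\[ S_k = G_\Omega \cap \bigcap_{I_0, \dots, I_k} \ \bigcup_{j=0}^k C_G\left(G_{\pi^{-1}(I_j)}\right), \]
where the intersection runs over all choices of $k+1$ distinct members of $\cI_k$.
\end{proof}

\subsection{Closedness}
We now show that in every Hausdorff group topology, the family $(S_k)_{k \geq 1}$ is locally finite away from the identity.

\begin{theorem}\label{thm:closed}
Let $\tau$ be a Hausdorff group topology on $G$. Then every $u \in G \setminus \{e\}$ has a $\tau$-open neighbourhood that meets $S_k$ for only finitely many $k$. Consequently, $S$ is unconditionally closed.
\end{theorem}
\begin{proof}
If $u \notin G_\Omega$, then $G \setminus G_\Omega$ is such a neighbourhood by Lemma \ref{lem:Skalgebraic}. Suppose then that $e \neq u \in G_\Omega$, and choose a non-empty open set $W \subseteq \Omega$ displaced by $u$. Let $a, b, c, c', K_0$ and $v = [a,b]$ be given by (R2). For each $t \in K_0$, define word maps $q_t, q'_t: G \to G$ by the formulae
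\[ q_t(g) := \left[ r_t \, [[g,a^{-1}],b] \, r_t^{-1}, \, c \right], \qquad q'_t(g) := \left[ r_t \, [[g,a^{-1}],b] \, r_t^{-1}, \, c' \right]. \]

\textbf{Claim 1:} For all $t \in K_0$, we have that $q_t(u) = [v,c]$ and $q'_t(u) = [v,c']$.

Lemma \ref{lem:supp}(4) gives $[[u,a^{-1}],b] = v$. Since $r_t v r_t^{-1}$ agrees with $v$ on the supports of $c$ and $c'$, the claim follows from Lemma \ref{lem:supp}(3).

\textbf{Claim 2:} There is a finite set $E \subseteq K$ such that for all $t \in K_0$ and $g \in G_\Omega$, the elements $q_t(g)$ and $q'_t(g)$ lie in $G_\Omega$ and have shadows contained in $\sh(g) + E + t$.

By parts (1) and (2) of Lemma \ref{lem:shadow}, we may take $E := E_{a^{-1}} + E_b + (E_c \cup E_{c'})$.

The elements $[v,c]$ and $[v,c']$ do not commute, and $\tau$ is a Hausdorff group topology. Hence there are $\tau$-open sets $U \ni [v,c]$ and $U' \ni [v,c']$ such that no element of $U$ commutes with any element of $U'$. We stress that $U$ and $U'$ do not depend on $t$. By Claim 1 and the continuity of word maps, for each $t \in K_0$ the set
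\[ N_t := \{g \in G \ | \ q_t(g) \in U \text{ and } q'_t(g) \in U'\} \]
is a $\tau$-open neighbourhood of $u$. Put $P_k := \{t \in K_0 \ | \ N_t \cap S_k \neq \emptyset\}$.

\textbf{Claim 3:} For all $k \geq 1$, we have that $\lambda^*(P_k) \leq 2k|E|^2 \, 2^{-k}$.

For each $t \in P_k$, choose $g_t \in N_t \cap S_k$. By Lemma \ref{lem:shadow}(3), there is a family $\cB_t \subseteq \cI_k$ of at most $k$ cells with $\sh(g_t) \subseteq [\cB_t]$. Let $t, t' \in P_k$. The elements $q_t(g_t) \in U$ and $q'_{t'}(g_{t'}) \in U'$ do not commute, so their supports intersect, and hence so do their shadows. Claim 2 then implies that
\[ ([\cB_t] + E + t) \cap ([\cB_{t'}] + E + t') \neq \emptyset. \]
The claim now follows from Lemma \ref{lem:measure}.

The bounds in Claim 3 are summable. The set of $t$ that belong to infinitely many $P_k$ has outer measure at most $\sum_{k \geq m} \lambda^*(P_k)$ for every $m$, so it is a null set. Since $\lambda(K_0) > 0$, some $t \in K_0$ belongs to only finitely many $P_k$. For this $t$, the set $N_t$ is the required neighbourhood of $u$.

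Finally, let $u \in G \setminus S$. Then $u \neq e$ because $e \in S$, so $u$ has a $\tau$-open neighbourhood meeting only finitely many $S_k$. These are $\tau$-closed by Lemma \ref{lem:Skalgebraic}. Removing them leaves a $\tau$-open neighbourhood of $u$ that is disjoint from $S$. Thus, $S$ is $\tau$-closed.
\end{proof}

\section{Groups acting on the Cantor space}\label{sec:cantor}
In this section we prove Theorem \ref{thm:A}. Let $X = K = \ZZ_2$, and fix a group $G \leq \homeo(\ZZ_2)$ containing all piecewise translations.

\begin{notation}\label{not:perm}
Let $Z \subseteq \ZZ_2$ be finite, and let $n$ be large enough that the cosets $z + 2^n\ZZ_2$, $z \in Z$, are distinct. For $\sigma \in \mathrm{Sym}(Z)$, denote by $\sigma^{(n)} \in G$ the piecewise translation given by
\[ \sigma^{(n)}(z + y) := \sigma(z) + y, \quad z \in Z, \ y \in 2^n\ZZ_2, \]
and equal to the identity outside of $Z + 2^n\ZZ_2$.
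\end{notation}

The map $\sigma \mapsto \sigma^{(n)}$ is an injective group morphism, and its image commutes with translation by any element of $2^n\ZZ_2$.

\begin{lemma}\label{lem:cantorchart}
The group $G$ is micro-supported. The set $\Omega := \ZZ_2$, the map $\pi := \mathrm{id}$ and the translations $r_t(x) := x + t$ form a rotation chart for $G$.
\end{lemma}
\begin{proof}
Condition (R1) is clear, and every piecewise translation is tame because $\ZZ_2$ is compact. Given a non-empty open set $W$, choose a set $Z \subseteq W$ of five points, and choose $n$ as in Notation \ref{not:perm} with $Z + 2^n\ZZ_2 \subseteq W$. The image of $\mathrm{Alt}(Z)$ is a non-abelian simple subgroup of $G_W$, so $G$ is micro-supported. Lemma \ref{lem:four} provides elements $a, b, c, c'$ of this subgroup such that $[[a,b],c]$ and $[[a,b],c']$ do not commute. Since $[a,b]$ commutes with $r_t$ for all $t \in K_0 := 2^n\ZZ_2$, condition (R2) holds.
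\end{proof}

Let $S \subseteq G$ be the set obtained from this rotation chart (Definition \ref{def:S}).

\begin{proposition}\label{prop:dense}
The set $S$ is a proper subset of $G$ that is unconditionally closed and Zariski dense.
\end{proposition}
\begin{proof}
It is unconditionally closed by Theorem \ref{thm:closed}. By Lemma \ref{lem:shadow}(3) it contains no element with support $\ZZ_2$, so $r_1 \notin S$.

Let $g \in G$ and $\ell \geq 1$. Put $X_\ell := O_{2\ell} \cap g^{-1}(O_{2\ell})$, which is dense and open. Suppose that $Z \subseteq X_\ell$ and $|Z| \leq \ell$. The set $Z' := Z \cup g(Z)$ is covered by at most $2\ell$ members of $\cI_{2\ell}$. Extend the injection $g|_Z: Z \to Z'$ to a permutation $\sigma$ of $Z'$. For large $n$, the support of $\sigma^{(n)}$ is covered by the same members of $\cI_{2\ell}$. Thus, $\sigma^{(n)} \in S_{2\ell}$, and $\sigma^{(n)}$ agrees with $g$ on $Z$. By Lemma \ref{lem:zariski}, $g$ lies in the Zariski closure of $S$.
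\end{proof}

Next, we cut $S$ down to a countable set. For each clopen set $J \subseteq 2\ZZ_2$, let $\iota_J \in G$ be the piecewise translation that exchanges $x$ and $x+1$ for all $x \in J$, and fixes all other points. These elements form a countable abelian subgroup $L \leq G$. Write $\iota := \iota_{2\ZZ_2}$.

\begin{proposition}\label{prop:countable}
The countable set $S \cap L$ is unconditionally closed in $G$, and is not algebraic.
\end{proposition}
\begin{proof}
Suppose that $g \in G$ centralises $L$. Then $g$ preserves $\supp(\iota_J) = J \cup (J+1)$ for every $J$, so it preserves each pair $\{x, x+1\}$ with $x \in 2\ZZ_2$. The set $J$ of those $x \in 2\ZZ_2$ with $g(x) = x+1$ is clopen by continuity, and $g = \iota_J$. Thus, $L$ is its own centraliser. It follows that $L$ is algebraic, and that $S \cap L$ is unconditionally closed.

The element $\iota$ has support $\ZZ_2$, so $\iota \notin S$. However, suppose that $Z \subseteq O_{2\ell} \cap \iota(O_{2\ell})$ and $|Z| \leq \ell$. If $J$ is a small enough clopen neighbourhood of $(Z \cup \iota(Z)) \cap 2\ZZ_2$, then $\iota_J$ lies in $S_{2\ell} \cap L$ and agrees with $\iota$ on $Z$. By Lemma \ref{lem:zariski}, $\iota$ lies in the Zariski closure of $S \cap L$.
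\end{proof}

Propositions \ref{prop:dense} and \ref{prop:countable} together prove Theorem \ref{thm:A}.

\begin{remark}
Identify $\ZZ_2$ with $\{0,1\}^\NN$ using binary expansions. The elements of $L$ then act by prefix replacement, so $L$ is contained in Thompson's group $V$. The second paragraph of the last proof shows that $S \cap L$ is not algebraic in $V$ either. By Markov's theorem for countable groups \cite{markov}, it fails to be closed in some Hausdorff group topology on $V$. Proposition \ref{prop:countable} shows that no such topology is induced by a Hausdorff group topology on $\homeo(\ZZ_2)$.
\end{remark}

\section{Groups acting on manifolds}\label{sec:manifolds}
We now take $K = \TT$, and build rotation charts from flows along the fibres of a product $\TT \times Y$.

\subsection{Fibrewise flows}
Suppose that an open subset of $X$ has been identified with $\TT \times Y$, where $Y$ is a Hausdorff space. Let $D \subseteq Y$ be a non-empty regular open set with compact closure. Then $\Omega := \TT \times D$ is regular open in $X$, since its closure is the compact set $\TT \times \ol{D}$. The projection $\pi: \Omega \to \TT$ is continuous and open.

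Let $\phi = (\phi^s)_{s \in \RR}$ be a continuous flow on $Y$ that is supported in a compact subset of $D$, and let $f \in C^\infty(\TT,\RR)$. We define $\phi_f \in \homeo(X)$ by the formula
\[ \phi_f(\theta,y) := \left(\theta, \phi^{f(\theta)}(y)\right), \quad (\theta,y) \in \TT \times Y, \]
extended by the identity to the rest of $X$.

\begin{proposition}\label{prop:flows}
Suppose that $G$ is micro-supported, and that $\cF$ is a set of flows as above satisfying the following conditions.
\begin{enumerate}
\item[(F1)] Every non-empty open subset of $D$ supports a non-trivial flow in $\cF$.
\item[(F2)] $\phi_f \in G$ for all $\phi \in \cF$ and $f \in C^\infty(\TT,\RR)$.
\item[(F3)] For each $t \in \TT$, there is $r_t \in G$ with $r_t(\theta,y) = (\theta + t, y)$ for all $(\theta,y) \in \Omega$.
\end{enumerate}
Then $(\Omega, \pi, (r_t))$ is a rotation chart for $G$, and the resulting set $S$ is unconditionally closed but not algebraic.
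\end{proposition}
\begin{proof}
Condition (R1) follows from (F3). To verify (R2), let $W \subseteq \Omega$ be non-empty and open. Choose an open arc $I$ and a non-empty open set $J \subseteq D$ with $I \times J \subseteq W$. Let $\Lambda$ be the group generated by the flows in $\cF$ that are supported in $J$. By (F1), it is a micro-supported group of homeomorphisms of $J$. Lemmas \ref{lem:micro}(3) and \ref{lem:four} then provide $\alpha, \beta, \gamma, \gamma' \in \Lambda$ such that $[[\alpha,\beta],\gamma]$ and $[[\alpha,\beta],\gamma']$ do not commute.

Given $\delta \in \Lambda$, fix an expression $\delta = \phi_1^{s_1} \cdots \phi_m^{s_m}$ with each $\phi_i \in \cF$ supported in $J$, and put
\[ \delta[f] := (\phi_1)_{s_1 f} \cdots (\phi_m)_{s_m f} \in G, \quad f \in C^\infty(\TT,\RR). \]
This element preserves each fibre $\{\theta\} \times D$, so it is tame. It acts as $\delta$ on the fibres where $f(\theta) = 1$, and its support lies in $\{\theta \ | \ f(\theta) \neq 0\} \times J$.

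Choose non-empty open arcs $I', I''$ with $\ol{I''} \subseteq I'$ and $\ol{I'} \subseteq I$. Let $f_1$ be a smooth function that equals $1$ on $I'$ and vanishes outside of $I$. Let $f_2$ be a smooth function that equals $1$ at some $\theta_0 \in I''$ and vanishes outside of $I''$. Define the following elements of $G_W$:
\[ a := \alpha[f_1], \quad b := \beta[f_1], \quad c := \gamma[f_2], \quad c' := \gamma'[f_2]. \]
The element $v := [a,b]$ acts as $\mathrm{id} \times [\alpha,\beta]$ on $I' \times D$. For all $t$ near $0$ we have that $I'' - t \subseteq I'$, so $r_t v r_t^{-1}$ agrees with $v$ on $I'' \times D$. This set contains the supports of $c$ and $c'$. On the fibre over $\theta_0$, the elements $[v,c]$ and $[v,c']$ act as $[[\alpha,\beta],\gamma]$ and $[[\alpha,\beta],\gamma']$, so they do not commute. This proves (R2), and $S$ is unconditionally closed by Theorem \ref{thm:closed}.

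It remains to see that $S$ is not algebraic. Choose $\phi \in \cF$ and $s \in \RR$ with $\phi^s \neq \mathrm{id}$, and let $g \in G$ be the element $\phi_f$ for the constant function $f = s$. Then $\sh(g) = \TT$, so $g \notin S$ by Lemma \ref{lem:shadow}(3).

For each $\ell \geq 1$, the set $X_\ell := (O_\ell \times D) \cup (X \setminus \ol{\Omega})$ is dense and open in $X$. Suppose that $Z \subseteq X_\ell$ and $|Z| \leq \ell$. The finite set $\pi(Z \cap \Omega)$ is covered by at most $\ell$ members of $\cI_\ell$. Let $f$ be a smooth function that equals $s$ on $\pi(Z \cap \Omega)$ and vanishes outside of these members. Then $\phi_f$ lies in $S_\ell$ and agrees with $g$ on $Z$. By Lemma \ref{lem:zariski}, $g$ lies in the Zariski closure of $S$.
\end{proof}

\subsection{The classical groups}
\begin{proof}[Proof of Theorem \ref{thm:B}]
All of the groups in the statement are micro-supported, so it suffices to verify (F1)--(F3).

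In cases (1)--(3), take a chart of $M$ onto a neighbourhood of $0 \in \RR^n$. We take it to be smooth in cases (2) and (3), and to carry $\omega$ to the standard volume form in case (3). On the first two coordinates, introduce the angle $\theta \in \TT$ and the squared radius. This identifies an open subset of $M$ with $\TT \times Y$, where $Y$ is an open box in $\RR^{n-1}$. In case (3), the form $\omega$ becomes a constant multiple of $d\theta \wedge dy_1 \wedge \dots \wedge dy_{n-1}$.

Let $D$ be an open ball with compact closure in $Y$. Let $\cF$ consist of the flows of the smooth vector fields $\xi$ with compact support in $D$. In case (3) we only allow divergence-free fields $\xi$; non-zero ones exist in every non-empty open subset of $D$ because $n - 1 \geq 2$. Thus, (F1) holds.

If $\phi$ is the flow of $\xi$, then $\phi_f$ is the time-one map of the vector field $f(\theta)\xi(y)$. Choose $\chi \in C_c^\infty(Y)$ equal to $1$ on $D$, and for $t \in [0,1)$ let $r_t$ be the time-$t$ map of $\chi(y)\partial_\theta$. Both vector fields are smooth and compactly supported in $\TT \times Y$, and both are divergence-free in case (3). This gives (F2) and (F3).

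In case (4), write the Hilbert cube as $[-1,1]^2 \times Q$, with $Q$ another Hilbert cube. Polar coordinates on the punctured open unit disc give an open subset $\TT \times Y$ with $Y = (0,1) \times Q$. Let $D := (\frac13,\frac23) \times Q$, and let $\cF$ consist of the flows
\[ \phi^s(\rho,q) := \left(\psi^{s\eta(q)}(\rho), q\right), \]
where $\psi$ is a flow with compact support in $(\frac13,\frac23)$ and $\eta: Q \to [0,1]$ is continuous. Conditions (F1) and (F2) are clear. For (F3), take $r_t(\theta,\rho,q) := (\theta + t\chi(\rho), \rho, q)$ for $t \in [0,1)$, where $\chi \in C_c((0,1))$ equals $1$ on $(\frac13,\frac23)$.
\end{proof}

\begin{corollary}\label{cor:dichotomy}
Let $M$ be a connected manifold and $G := \homeo(M)$. Then $\zar_G = \mar_G$ if and only if $\dim M \leq 1$.
\end{corollary}
\begin{proof}
By Theorem \ref{thm:B}, we only need to treat $M = \RR$ and $M = \TT$. These cases are known \cite{gg, mp, cg, elliott}, and we recall the argument. The compact-open topology is a Hausdorff group topology on $G$. Since $\zar_G$ is invariant under translations, it suffices to show that every compact-open neighbourhood of $e$ is a Zariski neighbourhood of $e$.

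By Lemmas \ref{lem:supp}(1) and \ref{lem:micro}(2), an element $g$ displaces an open set $I$ if and only if $[gag^{-1},b] = e$ for all $a, b \in G_I$. Thus, $\{g \in G \ | \ g(I) \cap I \neq \emptyset\}$ is Zariski open. Cut a long compact interval of $\RR$, or the whole of $\TT$, into $m \geq 3$ consecutive open arcs $I_1, \dots, I_m$ of length at most $\varepsilon$. If $g$ displaces none of them, there are points $x_j \in I_j$ with $g(x_j) \in I_j$. Then $g$ preserves orientation and maps $[x_j, x_{j+1}]$ onto $[g(x_j), g(x_{j+1})]$, the indices being cyclic in the case of $\TT$. Hence $g$ moves every point of these arcs by at most $2\varepsilon$.
\end{proof}

\section{Irreducibility of the Markov topology}\label{sec:irreducible}
We finish by proving Theorem \ref{thm:C}, for which two Hausdorff group topologies suffice. Let $G$ be as in that theorem, so that $X$ is either $\ZZ_2$ or a connected manifold of dimension at least two.

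The first topology $\tau_p$ is that of pointwise convergence, where $X$ is regarded as a discrete set. The second topology $\tau_m$ is a version of the uniform topology of ergodic theory (see \cite{bdk}). A base of neighbourhoods of $e$ is given by the sets
\[ N(\mu,\varepsilon) := \{g \in G \ | \ \mu(\supp(g)) < \varepsilon\}, \]
where $\varepsilon > 0$ and $\mu$ is a finite non-atomic Borel measure on $X$.

These sets are symmetric, they are permuted by conjugation, and they satisfy
\[ N(\mu + \mu', \min\{\varepsilon,\varepsilon'\}) \subseteq N(\mu,\varepsilon) \cap N(\mu',\varepsilon') \quad \text{and} \quad N(\mu,\varepsilon/2)^2 \subseteq N(\mu,\varepsilon). \]
Their intersection is $\{e\}$, since each non-empty open subset of $X$ carries a non-atomic probability measure. So $\tau_m$ is indeed a Hausdorff group topology.

\begin{lemma}\label{lem:independent}
Each set $N(\mu,\varepsilon)$ is $\tau_p$-dense in $G$.
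\end{lemma}
\begin{proof}
Let $g \in G$, let $Z \subseteq X$ be finite and non-empty, and put $Z' := Z \cup g(Z)$. We need an element of $N(\mu,\varepsilon)$ that agrees with $g$ on $Z$.

If $X = \ZZ_2$, extend $g|_Z$ to a permutation $\sigma$ of $Z'$. As $\mu$ is non-atomic, $\mu(Z' + 2^n\ZZ_2)$ tends to $0$, and so $\sigma^{(n)}$ is such an element for large $n$.

Suppose that $X$ is a connected manifold of dimension at least two. Two distinct points of a coordinate ball are joined by uncountably many arcs that are pairwise disjoint apart from their endpoints. Since $\mu$ is finite and non-atomic, one of these arcs is $\mu$-null. By connectedness, $Z'$ therefore lies in a compact connected $\mu$-null set. Hence it lies in a connected open set $U$ with $\mu(U) < \varepsilon$.

On a connected manifold $U$ of dimension at least two, the compactly supported homeomorphisms act transitively on $m$-tuples of distinct points, for every $m$. In the smooth setting, so do $\diff_c(U)_0$ and $\diff_c(U,\omega)_0$ \cite{boothby}. Thus, some element of $G_U \subseteq N(\mu,\varepsilon)$ agrees with $g$ on $Z$.
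\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $U_1$ and $U_2$ be non-empty $\mar_G$-open sets. Since $U_1$ is $\tau_m$-open, it contains a translate of some $N(\mu,\varepsilon)$, and so it is $\tau_p$-dense by Lemma \ref{lem:independent}. Since $U_2$ is $\tau_p$-open, we obtain $U_1 \cap U_2 \neq \emptyset$. Thus, $\mar_G$ is irreducible, and in particular not Hausdorff. Points are closed in $\mar_G$, so it cannot be a group topology.
\end{proof}

\end{document}
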